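\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Non-periodic solutions for the fractional Laplacian]{Non-periodic bounded solutions and non-uniqueness of ground states for the fractional Laplacian in $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the autonomous equation
\begin{equation*}
(-\Delta)^s u=f(u)\quad\mbox{in }\R.\tag{P}
\end{equation*}
For $s=1$ a bounded solution is periodic, monotone or a single symmetric bump, and Cabr\'e has asked whether this remains true for $0<s<1$. We prove that it fails for every $s\in(0,1)$, even for positive solutions and a convex polynomial $f$. There is a continuum of bounded solutions with no period, no axis of symmetry and no limit at infinity, and there are periodic solutions with no axis of symmetry. The main step, based on an Emden-Fowler transformation, is the construction of an equation with two non-degenerate positive ground states. We also give an explicit example with sign-changing solutions.
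\end{abstract}
\maketitle

\section{Introduction}

Solutions that depend on a single variable are the elementary pieces in the study of semilinear elliptic equations. They describe solitary waves, interfaces and periodic patterns, and they appear as limits in blow-up arguments. For the equation $-u''=f(u)$, with $f$ locally Lipschitz, the phase plane gives a complete list of them. A bounded solution is periodic, or it is monotone, or it is symmetric about a point and monotone on each side of it. Moreover, a solution is symmetric about each of its critical points, and at most one even positive solution vanishes at infinity.\bigskip

The purpose of this work is to decide whether such a list is available for
\begin{equation}\label{P}
(-\Delta)^s u=f(u)\quad\mbox{in }\R,
\end{equation}
where $0<s<1$ and
$$
(-\Delta)^s u(x)=c_s\,\mathrm{P.V.}\int_{\R}\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy,
$$
with $c_s>0$ chosen so that the symbol is $|\xi|^{2s}$. Cabr\'e asks in \cite[Section 5]{Cabre} whether, for every $0<s<1$, each bounded solution of \eqref{P} belongs to one of the three classes above.

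The results we know of point to a positive answer. For $s=1/2$ all bounded solutions were found by Amick and Toland \cite{AT} for the Benjamin-Ono nonlinearity $-u+u^2$, and by Toland \cite{Toland} for the Peierls-Nabarro one. Monotone solutions obey a Hamiltonian identity, as in the local case (see \cite{CSM,CS}). For subcritical powers, Frank and Lenzmann \cite{FL} proved uniqueness and non-degeneracy of the minimizing bump (see also \cite{FLS}), and Jiang, Zeng and Zhou \cite{JZZ} have recently obtained uniqueness among all positive $H^s$ solutions for a class of nonlinearities. Periodic solutions were constructed in \cite{BGQ}, among other works, and Cabr\'e, Csat\'o and Mas \cite{CCM} showed that periodic constrained minimizers are symmetric and monotone on half a period. For the related one-dimensional equation satisfied by singular fractional Yamabe metrics, periodicity has been established in \cite{ADORW} for orders close to one and in \cite{JLX,Bogo} for the order $1/2$. Chaotic solutions were obtained by Dipierro, Patrizi and Valdinoci \cite{DPV}, but for equations with a coefficient that oscillates in $x$.\bigskip

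Our main result gives a negative answer in the whole range of $s$.

\begin{theorem}\label{main}
Let $0<s<1$. There is a convex polynomial $f$, with $f(0)=0$ and $f'(0)=-1$, for which \eqref{P} has
\begin{enumerate}
\item[i)] a continuum of positive bounded solutions, no two of them related by a translation or a reflection, none of which has a period, an axis of symmetry, or a limit at $+\infty$ or $-\infty$;
\item[ii)] positive periodic solutions with no axis of symmetry.
\end{enumerate}
\end{theorem}\medskip

To describe these solutions we write the equation as
\begin{equation}\label{Pg}
(-\Delta)^s u+u=g(u)\quad\mbox{in }\R,\qquad g\in C^1(\R),\quad g(0)=g'(0)=0.
\end{equation}
By a \emph{ground state} we mean an even solution $Q$ that vanishes at infinity and satisfies $Q'\neq0$ on $(0,\infty)$. No minimality is required. Its \emph{mass} is $\int_\R Q\neq 0$. We call $Q$ \emph{non-degenerate} if the only bounded solutions of
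$$
(-\Delta)^s\phi+\phi=g'(Q)\phi\quad\mbox{in }\R
$$
are the multiples of $Q'$. Theorem \ref{main} follows from two results. The first one is a non-uniqueness theorem.

\begin{theorem}\label{two}
Let $0<s<1$ and $\eta>0$. There is a convex polynomial $g$, with $g(0)=g'(0)=0$, for which \eqref{Pg} has two positive non-degenerate ground states $Q^0$, $Q^1$ with $Q^0(0)\neq Q^1(0)$, whose masses satisfy $|m^1/m^0-1|\le\eta$.
\end{theorem}\medskip

The second one allows us to place two ground states along the line in a prescribed order.

\begin{theorem}\label{gluing}
Let $0<s<1$. There is $\eta=\eta(s)\in(0,1)$ with the following property. Let $Q^0$, $Q^1$ be non-degenerate ground states of \eqref{Pg}, with masses $m^0$, $m^1$, and assume that either
\begin{enumerate}
\item[a)] $|m^1/m^0-1|\le\eta$ and $\Sigma=\{0,1\}^{\Z}$, or
\item[b)] $|m^1/m^0|\le\eta$ and $\Sigma\subset\{0,1\}^{\Z}$ is the set of sequences without two consecutive ones.
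\end{enumerate}
Given $\varepsilon>0$, for all large $L$ and every $a\in\Sigma$ there are points $x_j$, with $L/5\le x_{j+1}-x_j\le 2L$, and a bounded solution $u_a$ of \eqref{Pg} such that
\begin{equation}\label{close}
\Big\|u_a-\sum_{j\in\Z}Q^{a_j}(\cdot-x_j)\Big\|_{L^\infty(\R)}\le\varepsilon .
\end{equation}
If $a$ is periodic, $u_a$ can be taken periodic.
\end{theorem}\medskip

If we allow the solutions to change sign, case b) provides an explicit example. Here $u_\pm=\max\{\pm u,0\}$.

\begin{theorem}\label{explicit}
Let $0<s<1$ and $p>1$, with $p<\frac{1+2s}{1-2s}$ if $s<\frac12$. For every sufficiently large $\Lambda$, the equation
$$
(-\Delta)^s u+u=u_+^p-\Lambda u_-^p\quad\mbox{in }\R
$$
has solutions as in i) and ii) of Theorem \ref{main}, except that they change sign.
\end{theorem}\medskip

\begin{remark}
i) The classification in \cite{AT,Toland} therefore does not extend to general nonlinearities, even for $s=1/2$, and the symmetry result of \cite{CCM} does not extend to all periodic solutions.

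ii) The polynomial in Theorem \ref{main} depends on $s$ and is not explicit. We do not decide whether the classification holds for particular nonlinearities such as $-u+u^p$ or $u-u^3$.
\end{remark}\medskip

Let us explain the proofs. The tools for Theorem \ref{two} come from the work of Alarc\'on, Barrios and Quaas \cite{ABQ} on the critical fractional H\'enon equation. These authors use an Emden-Fowler transformation to turn eigenvalues with a Hardy weight into eigenvalues of a problem on the line. They treat odd functions by a Perron-Frobenius argument on the half-line, exclude an even kernel when the Morse index is one, and obtain uniqueness by continuation. We use the transformation and the even-odd splitting in the opposite direction, to produce an even kernel. The steps are the following.
\begin{itemize}
\item By the Perron-Frobenius argument, every even decreasing potential is, after normalization, of the form $g'(Q)$ for a convex $g$ and a ground state $Q$.
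\item The Emden-Fowler transformation shows that the Hardy constant for even functions is strictly smaller than the one for odd functions. For $s=1$ they coincide. This gap gives ground states with arbitrarily large Morse index.
\item Along a path of potentials we then meet a degenerate ground state. We arrange that it is a quadratic turning point, which splits into two non-degenerate solutions.
\end{itemize}
That a potential above the Hardy threshold produces turning points is a classical idea, see Joseph and Lundgren \cite{JL} and, for water waves, Plotnikov \cite{Plotnikov}.

Theorem \ref{gluing} is proved by a Lyapunov-Schmidt reduction with infinitely many bumps (compare \cite{DDW,ADGW}). The Hamiltonian identity of \cite{CSM,CS}, which we write without the extension variable, converts the reduced equations into the condition that a certain ``pressure'' be the same in all the gaps. This system is solved with Wiener's lemma and the Schauder-Tychonoff theorem.\bigskip

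Section 2 contains the spectral analysis and the proof of Theorem \ref{two}. In Section 3 we carry out the gluing and prove Theorems \ref{gluing}, \ref{main} and \ref{explicit}. The letters $C$ and $c$ stand for positive constants whose values are irrelevant.

\section{Non-uniqueness}

\subsection{Some preliminaries}

Let $G$ be the convolution kernel of $((-\Delta)^s+1)^{-1}$. It is positive, even and strictly decreasing on $(0,\infty)$, it has integral one, and $G(x)\le C|x|^{-1-2s}$ for $|x|\ge1$ (see \cite[Appendix C]{FLS}). We put
$$
\rho(x)=(1+|x|)^{-1-2s},\qquad E=\Big\{\phi\in C(\R):\ \|\phi\|_E:=\sup_\R\frac{|\phi|}{\rho}<\infty\Big\},
$$
and denote by $E_{even}$ the subspace of even functions. Notice that $G*\rho\le C\rho$.

For bounded functions, \eqref{Pg} is equivalent to $u=G*g(u)$, and we work with this form. Convolution with $G$ maps $L^\infty$ into a H\"older space, and it gains $2s$ derivatives in the H\"older scale when integer exponents are avoided (see \cite[Propositions 2.8 and 2.9]{Silvestre}). Iterating, we obtain a number $\beta\in(0,1)$, with $1+\beta>2s$, for which the following holds.
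\begin{enumerate}
\item[(R)] If $|u|\le M$ and $u=G*F(\cdot,u)$, with $F$ bounded and Lipschitz on $\R\times[-M,M]$, then $\|u\|_{C^{1,\beta}(\R)}$ is controlled by $M$ and the bounds on $F$, and $(-\Delta)^su+u=F(\cdot,u)$ pointwise.
\end{enumerate}
For $V\in C_0(\R)$, that is, continuous and vanishing at infinity, we define
$$
T_V\phi=G*(V\phi).
$$

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item[i)] Let $h=M\sum_j\rho(\cdot-x_j)$, where the sum is finite or countable. If $0\le w\in L^\infty$ and $w\le h+\frac12G*w$, then $w\le Ch$, with $C=C(s)$.
\item[ii)] Bounded solutions of $\phi=T_V\phi$ belong to $E$. The operator $I-T_V$ is Fredholm of index zero on $E$, and its range consists of those $h\in E$ such that $\int hV\phi=0$ for all $\phi$ in its kernel. If $V$ is even, the same is true on $E_{even}$.
\item[iii)] If $Q$ solves \eqref{Pg} and vanishes at infinity, then $Q,Q'\in E$ and $Q'=T_{g'(Q)}Q'$.
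\end{enumerate}
\end{lemma}

\begin{proof}
i) By iteration, $w\le h+\frac12\widetilde G*h$, where $\widetilde G$ is the kernel of $((-\Delta)^s+\frac12)^{-1}$. This kernel is a multiple of a dilation of $G$, so $\widetilde G*\rho\le C\rho$.

ii) The operator $T_V$ is compact on the space $C_b(\R)$ of bounded continuous functions, because the image of the unit ball is equicontinuous and dominated by $G*|V|\in C_0(\R)$. If $\phi$ is bounded and $\phi-T_V\phi\in E$, then $|\phi|\le C\rho+\frac12G*|\phi|$, since $|V|\le\frac12$ outside a compact set. Hence $\phi\in E$ by i). Thus the kernels in $C_b$ and in $E$ agree, and the range in $E$ is the intersection of $E$ with the range in $C_b$. Since $G$ is even, this range is annihilated by $V\phi$ for every $\phi$ in the kernel. The map $\phi\mapsto V\phi$ is injective on the kernel, so by the Fredholm alternative there are no other conditions.

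iii) We have $Q=T_VQ$ with $V=g(Q)/Q\in C_0(\R)$, where $V=0$ at the zeros of $Q$. By (R) the equation can be differentiated, and we apply ii) to $Q$ and $Q'$.
\end{proof}

\subsection{Eigenvalues of the linearized problem}

We endow $H^s(\R)$ with the norm
$$
\|w\|^2=\mathcal{E}(w)+\int_\R w^2,\qquad \mathcal{E}(w)=\frac{c_s}{2}\iint_{\R^2}\frac{(w(x)-w(y))^2}{|x-y|^{1+2s}}\,dx\,dy .
$$
Let $V\in C_0(\R)$ be even, nonnegative and not identically zero. Then $T_V$ is a compact self-adjoint operator on $H^s(\R)$, with quadratic form $\int Vw^2$, and it preserves parity. We denote by
$$
\mu_1(V)\ge\mu_2(V)\ge\dots\qquad\mbox{and}\qquad\nu_1(V)\ge\nu_2(V)\ge\dots
$$
its positive eigenvalues on even and on odd functions, respectively. By the min-max principle they are nondecreasing and homogeneous of degree one in $V$, and
\begin{equation}\label{lip}
|\mu_k(V)-\mu_k(W)|\le\|V-W\|_\infty,\qquad|\nu_k(V)-\nu_k(W)|\le\|V-W\|_\infty .
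\end{equation}

\begin{lemma}\label{PF}
We have $\nu_1(V)>\nu_2(V)$, and $\nu_1(V)$ has an odd eigenfunction which is positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
For odd $q$ and $x>0$,
\begin{equation}\label{halfline}
T_Vq(x)=\int_0^\infty\big(G(x-y)-G(x+y)\big)V(y)q(y)\,dy,
\end{equation}
and the term in brackets is strictly positive. The odd eigenvalues of $T_V$ are those of $V^{1/2}GV^{1/2}$, which acts on $L^2(\{x>0,\ V>0\})$ as a compact self-adjoint operator with positive kernel. By the Perron-Frobenius theorem its first eigenvalue is simple and has a positive eigenfunction. We conclude by \eqref{halfline}.
\end{proof}

For even functions we use the following case of a theorem of Frank, Lenzmann and Silvestre.

\begin{proposition}[{\cite[Theorem 2.1]{FLS}}]\label{FLS}
Let $W$ be even, bounded, Lipschitz and nondecreasing in $|x|$. If $w$ is an even bounded solution of $(-\Delta)^sw+Ww=0$ in $\R$ which vanishes at infinity, and $w(0)=0$, then $w\equiv0$.
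\end{proposition}

Let $\mathcal{V}$ be the class of even functions $V\in C_c^\infty(\R)$ that are nonincreasing on $(0,\infty)$ and equal to a positive constant near the origin. For $V\in\mathcal V$ the eigenfunctions of $T_V$ lie in every Sobolev space $H^k(\R)$ and in $E$. Each of these potentials comes from a nonlinear problem.

\begin{lemma}\label{inverse}
Let $V\in\mathcal{V}$ with $\nu_1(V)=1$, let $q$ be the eigenfunction given by Lemma \ref{PF}, and set $Q(x)=\int_{|x|}^\infty q$. There is a convex $g\in C^\infty(\R)$, vanishing in a neighborhood of $(-\infty,0]$, such that $Q$ is a positive ground state of \eqref{Pg} and
\begin{equation}\label{gVq}
g'(Q(x))=V(x),\qquad g''(Q(x))=-\frac{V'(x)}{q(x)},\qquad x>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q'=-q$, the function $Q$ is a smooth decreasing diffeomorphism from $(0,\infty)$ onto $(0,Q(0))$. Define $g'=V\circ Q^{-1}$ on $(0,Q(0))$, $g'=0$ on $(-\infty,0]$ and $g'=V(0)$ on $[Q(0),\infty)$, and put $g(0)=0$. As $V$ is constant near $0$ and near infinity, $g$ is smooth. It satisfies \eqref{gVq}, so it is convex. Finally, $G*g(Q)$ has derivative $-G*(Vq)=Q'$ and vanishes at infinity. Therefore it is equal to $Q$.
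\end{proof}

\subsection{The transformed problem}

Let $v\in C_c^\infty(\R)$, and let $w_+$ and $w_-$ be the even and the odd function defined by the Emden-Fowler transformation
\begin{equation}\label{EF}
w_\pm(x)=x^{s-\frac12}\,v(\ln x),\qquad x>0 .
\end{equation}
A change of variables gives
\begin{equation}\label{weights}
\int_\R\frac{w_\pm^2}{|x|^{2s}}\,dx=2\int_\R v^2\,dt,\qquad\int_\R w_\pm^2\,dx=2\int_\R e^{2st}v^2\,dt .
\end{equation}
We introduce the kernels
$$
\mathcal{K}_1(t)=\Big(2\sinh\frac{|t|}2\Big)^{-1-2s}>\ \mathcal{K}_2(t)=\Big(2\cosh\frac t2\Big)^{-1-2s},
$$
and, with $\alpha=s-\frac12$, the constants
$$
\mathcal{A}_\pm=c_s\int_\R\big[(\cosh\alpha t-1)\mathcal{K}_1(t)+(\cosh\alpha t\mp1)\mathcal{K}_2(t)\big]\,dt .
$$
The integrals converge because $s<1$ and $|\alpha|<s+\frac12$. The decisive fact is that
\begin{equation}\label{gap}
\mathcal{A}_+\ge0,\qquad\mathcal{A}_--\mathcal{A}_+=2c_s\int_\R\mathcal{K}_2>0 .
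\end{equation}
The next identity is a ground state representation, as in \cite{FS}. The constants $\mathcal{A}_\pm$ are the Hardy constants for the two parities (compare \cite{Yafaev}).

\begin{lemma}\label{representation}
We have
$$
\mathcal{E}(w_\pm)=c_s\iint_{\R^2}(v(t)-v(\tau))^2(\mathcal{K}_1\pm\mathcal{K}_2)(t-\tau)\,dt\,d\tau+2\mathcal{A}_\pm\int_\R v^2 .
$$
\end{lemma}

\begin{proof}
By parity,
$$
\mathcal{E}(w_\pm)=c_s\int_0^\infty\!\!\int_0^\infty\left(\frac{(w_\pm(x)-w_\pm(y))^2}{|x-y|^{1+2s}}+\frac{(w_\pm(x)\mp w_\pm(y))^2}{(x+y)^{1+2s}}\right)dx\,dy .
$$
With $x=e^t$, $y=e^\tau$ and $h=t-\tau$, the integrand becomes
$$
\big(e^{\alpha h/2}v(t)-e^{-\alpha h/2}v(\tau)\big)^2\mathcal{K}_1(h)+\big(e^{\alpha h/2}v(t)\mp e^{-\alpha h/2}v(\tau)\big)^2\mathcal{K}_2(h).
$$
The second square is equal to
$$
\pm(v(t)-v(\tau))^2+(e^{\alpha h}\mp1)v(t)^2+(e^{-\alpha h}\mp1)v(\tau)^2,
$$
and the first one is given by the same expression with the upper signs. We integrate over $|h|>\epsilon$, use that the kernels are even, and let $\epsilon\to0$.
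\end{proof}

\begin{proposition}\label{index}
For every $k\ge1$ there is $V\in\mathcal{V}$ such that $\mu_k(V)>\nu_1(V)$.
\end{proposition}

\begin{proof}
Since $\mathcal{K}_1>\mathcal{K}_2$, Lemma \ref{representation} and \eqref{weights} give $\mathcal{E}(w)\ge\mathcal{A}_-\int w^2|x|^{-2s}$ for odd $w\in C_c^\infty(\R\setminus\{0\})$. These functions are dense in the odd part of $H^1(\R)$, hence in that of $H^s(\R)$. Thus
\begin{equation}\label{oddbound}
\nu_1(V)\le\frac1{\mathcal{A}_-}\qquad\mbox{whenever }V\le|x|^{-2s}.
\end{equation}

By \eqref{gap} we can choose $\delta>0$ with $\mathcal{A}_++2\delta<\mathcal{A}_-$. The kernel $\mathcal{K}_1+\mathcal{K}_2$ has finite second moment, so the double integral in Lemma \ref{representation} is at most $C\int(v')^2$. Take any $k$-dimensional subspace of $C_c^\infty(\R)$. After a large dilation, all its elements satisfy $\mathcal{E}(w_+)\le2(\mathcal{A}_++\delta)\int v^2$. After a translation to the left, they are also supported in $\{e^{2st}\le\delta\}$. By \eqref{weights}, we have found a $k$-dimensional space of even functions, supported in a compact subset $S$ of $\R\setminus\{0\}$, on which
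$$
\|w\|^2\le(\mathcal{A}_++2\delta)\int_\R\frac{w^2}{|x|^{2s}} .
$$
Now choose $V\in\mathcal{V}$ with $V\le|x|^{-2s}$ everywhere and equality on $S$. Then $\mu_k(V)\ge(\mathcal{A}_++2\delta)^{-1}$, and we conclude by \eqref{oddbound}.
\end{proof}

\begin{remark}
Applying Lemma \ref{inverse} to $V/\nu_1(V)$, we obtain a positive ground state, for a convex nonlinearity, whose linearized operator has Morse index at least $k$.
\end{remark}

\subsection{A degenerate ground state}

We now look for a potential with an even kernel. We also need the quadratic coefficient of the bifurcation equation to be different from zero. This is achieved by making the potential almost have a corner at the origin.

\begin{proposition}\label{degenerate}
There is $V\in\mathcal{V}$, with $\nu_1(V)=1$, such that the even bounded solutions of $w=T_Vw$ are the multiples of a function $w$ with the following properties.
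\begin{enumerate}
\item[i)] $w(0)>0$, and there is an open interval $J\subset(0,\infty)$ on which $w>0$ and $V'<0$.
\item[ii)] If $q$ is the eigenfunction given by Lemma \ref{PF}, then
$$
\int_0^\infty\frac{-V'}{q}\,w^3\,dx>0 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix any $V^0\in\mathcal{V}$. By compactness there is $k$ such that $\mu_k(V^0)<\nu_1(V^0)$. By Proposition \ref{index} there is $V^1\in\mathcal{V}$ with $\mu_k(V^1)>\nu_1(V^1)$. For $n\ge3$ choose $b_n\in C_c^\infty(0,1)$ with $0\le b_n\le1$ and $b_n=1$ on $[\frac1n,\frac12]$, and consider
$$
W_{\theta,n}(x)=(1-\theta)V^0(x)+\theta V^1(x)+\kappa\int_{|x|}^\infty b_n,\qquad0\le\theta\le1 .
$$
These potentials belong to $\mathcal V$. By \eqref{lip} we can fix $\kappa>0$, independent of $n$, so small that $\mu_k-\nu_1$ is negative at $W_{0,n}$ and positive at $W_{1,n}$. Hence it vanishes at some $W_{\theta_n,n}$. The numbers $\nu_1(W_{\theta,n})$ are bounded above and away from zero. Dividing by them, we obtain $V_n\in\mathcal{V}$, supported in a fixed interval $[-R,R]$, such that
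$$
\mu_k(V_n)=\nu_1(V_n)=1,\qquad\|V_n\|_{C^1}\le C,\qquad-V_n'\ge c\ \mbox{ on }[\tfrac1n,\tfrac12].
$$

Let $w_n$ and $q_n$ be corresponding even and odd eigenfunctions, with $\|w_n\|_\infty=\|q_n\|_\infty=1$ and $q_n>0$ on $(0,\infty)$. They are bounded in $C^{1,\beta}$ by (R), and they are dominated by $C\,G*\chi_{[-R,R]}$. Along a subsequence, $V_n$, $w_n$ and $q_n$ converge uniformly to $V_\infty$, $w_\infty$ and $q_\infty$. The last two are nontrivial fixed points of $T_{V_\infty}$ that vanish at infinity.

By \eqref{halfline}, $q_\infty>0$ on $(0,\infty)$. The function $1-V_\infty$ is Lipschitz and nondecreasing in $|x|$, so Proposition \ref{FLS} gives $w_\infty(0)\neq0$. Changing signs, we may assume that $w_\infty(0)>0$. Therefore there is $\delta\in(0,\frac12)$ such that, for large $n$,
$$
w_n\ge c\ \mbox{ and }\ q_n(x)\le Cx\ \mbox{ on }[0,\delta],\qquad q_n\ge c\ \mbox{ on }[\delta,R].
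$$
Since $V_n'\le0$ on $(0,\infty)$, it follows that
$$
\int_0^\infty\frac{-V_n'}{q_n}\,w_n^3\,dx\ge c\int_{1/n}^\delta\frac{dx}x-C\longrightarrow+\infty .
$$
We take $V=V_n$, $w=w_n$ and $J=(\frac1n,\delta)$ for a large $n$. Two linearly independent even solutions would have a nontrivial combination vanishing at the origin, which Proposition \ref{FLS} forbids.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

Let $V$, $w$ and $J$ be as in Proposition \ref{degenerate}, and let $Q$ and $g_*$ be the ground state and the nonlinearity given by Lemma \ref{inverse}. Choose a nontrivial $\psi\in C_c^\infty(Q(J))$ with $\psi\ge0$. By \eqref{gVq}, $g_*''>0$ on $Q(J)$. Hence $g_\lambda=g_*+\lambda\psi$ is convex for small $|\lambda|$, and it vanishes near $0$. Moreover,
\begin{equation}\label{signs}
\int_\R\psi(Q)w>0,\qquad\int_\R g_*''(Q)w^3>0 .
\end{equation}

\emph{Step 1. The turning point.} Consider the smooth map
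$$
F:E_{even}\times\R\to E_{even},\qquad F(u,\lambda)=u-G*g_\lambda(u).
$$
We have $F(Q,0)=0$ and $\partial_uF(Q,0)=I-T_V$, whose kernel is spanned by $w$. By Lemma \ref{basic} ii), a function $G*h$ with $h\in E_{even}$ lies in the range of this operator if and only if $\int(G*h)Vw=\int hw=0$. In particular $\partial_\lambda F(Q,0)=-G*\psi(Q)$ is not in the range.

Consequently, the Implicit Function Theorem applies to the system
$$
F(u,\lambda)=0,\qquad\int_\R(u-Q)Vw=t\int_\R Vw^2
$$
(this is the argument of \cite[Theorem 3.2]{CR}). It gives a smooth curve $(u(t),\lambda(t))$ through $(Q,0)$, with $u'(0)=w$ and $\lambda'(0)=0$. For small $t$, the kernel of $DF(u(t),\lambda(t))$ is spanned by $(u'(t),\lambda'(t))$. Differentiating $F=0$ twice and integrating against $Vw$, we find
$$
\lambda''(0)\int_\R\psi(Q)w=-\int_\R g_*''(Q)w^3 ,
$$
so $\lambda''(0)<0$ by \eqref{signs}.

For every small $\lambda<0$ there are thus $t_-<0<t_+$ with $\lambda(t_\pm)=\lambda$ and $\lambda'(t_\pm)\ne0$. At $u(t_\pm)$ the operator $\partial_uF$ is then injective, hence invertible. Since $w(0)>0$, the two solutions take different values at the origin. Both tend to $Q$ in $E$ as $\lambda\to0^-$.

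\emph{Step 2. A polynomial nonlinearity.} Fix such a $\lambda$ and let $M>\|u(t_\pm)\|_\infty$. Approximate $\sqrt{g_\lambda''}$ uniformly on $[-M,M]$ by a polynomial $P$, and define $g$ by $g''=P^2$, $g(0)=g'(0)=0$. Then $g$ is a convex polynomial, as close as we wish to $g_\lambda$ in $C^2([-M,M])$. By the Implicit Function Theorem, \eqref{Pg} has even solutions $Q^0$ and $Q^1$, close in $E$ to $u(t_-)$ and $u(t_+)$. They satisfy $Q^0(0)\ne Q^1(0)$, and $I-T_{g'(Q^i)}$ is invertible on $E_{even}$.

Choosing first $\lambda$ and then $P$, we can make $\|Q^i-Q\|_E$ and $\|g'(Q^i)-V\|_\infty$ arbitrarily small. Since $E\subset L^1(\R)$ continuously and $\int Q>0$, we get $|m^1/m^0-1|\le\eta$.

\emph{Step 3. The odd part.} As $g\ge0$, we have $Q^i=G*g(Q^i)>0$, and so $g'(Q^i)\ge0$. By Lemma \ref{PF} and \eqref{lip} we may assume that $\nu_2(g'(Q^i))<1$. On the other hand, $(Q^i)'$ is an odd eigenfunction of $T_{g'(Q^i)}$ with eigenvalue $1$. Therefore $\nu_1(g'(Q^i))=1$. By Lemma \ref{PF}, $(Q^i)'$ does not vanish on $(0,\infty)$ and spans the odd kernel in $H^s(\R)$. Bounded solutions of the linearized equation belong to $E$, hence to $H^s(\R)$. We conclude that $Q^0$ and $Q^1$ are non-degenerate ground states.\quad$\square$

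\section{Non-periodicity}

\subsection{A first integral}

For a bounded Lipschitz function $u$ we define
\begin{equation}\label{H}
\mathcal{H}[u](x)=(1+2s)c_s\iint_{y<x<z}\frac{(u(y)-u(x))(u(z)-u(x))}{(z-y)^{2+2s}}\,dy\,dz .
\end{equation}
The integral converges absolutely, because
\begin{equation}\label{domination}
\int_0^\infty\!\!\int_0^\infty\frac{\min\{1,y\}\min\{1,z\}}{(y+z)^{2+2s}}\,dy\,dz<\infty .
\end{equation}
This quantity plays the role of $-\frac12(u')^2$.

\begin{lemma}\label{hamiltonian}
If $u\in C^{1,\beta}(\R)$ is bounded together with its derivative, then $\mathcal{H}[u]'=u'\,(-\Delta)^su$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}_\epsilon$ be the integral \eqref{H} restricted to $z-y>\epsilon$. For fixed $y<z$, the function
$$
x\mapsto\chi_{(y,z)}(x)\,(u(y)-u(x))(u(z)-u(x))
$$
is Lipschitz, with derivative $\chi_{(y,z)}(x)\,u'(x)\,(2u(x)-u(y)-u(z))$. We integrate the part $u(x)-u(z)$ first in $y$, and the part $u(x)-u(y)$ first in $z$. This gives
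$$
\mathcal{H}_\epsilon'(x)=c_s\,u'(x)\int_\R\frac{u(x)-u(y)}{\max\{|x-y|,\epsilon\}^{1+2s}}\,dy .
$$
Since $1+\beta>2s$, the right-hand side converges uniformly to $u'(-\Delta)^su$ as $\epsilon\to0$, while $\mathcal{H}_\epsilon\to\mathcal{H}[u]$ pointwise.
\end{proof}

\subsection{The projected problem}

From now on $Q^0$ and $Q^1$ are non-degenerate ground states of \eqref{Pg}, with masses $m^0$ and $m^1$. Given $L$ large, $a\in\{0,1\}^{\Z}$ and $\ell\in[\frac15,2]^{\Z}$, we set
$$
x_0=0,\qquad x_{j+1}-x_j=L\ell_j,\qquad\xi_j=\frac{x_j+x_{j+1}}2,\qquad I_j=[\xi_{j-1},\xi_j).
$$
The constants below do not depend on $L$, $a$, $\ell$ or $j$, and $o(1)$ denotes a quantity that tends to zero as $L\to\infty$, uniformly in $a$, $\ell$ and the indices. For $x\in I_j$ we have $|x-x_j|\le L$ and $|x-x_i|\ge L|i-j|/10$. Therefore
\begin{equation}\label{tails}
\sum_{i\neq j}\rho(x-x_i)\le CL^{-1-2s}\le C\rho(x-x_j),\qquad x\in I_j .
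\end{equation}
We fix a nontrivial odd function $Z\in C_c^\infty(-1,1)$ with $Z\ge0$ on $(0,1)$. Then $\int ZQ^i=0$ and $\int Z(Q^i)'\ne0$.

\begin{proposition}\label{projected}
For $L$ large, one can associate to each $(a,\ell)$ a bounded function $u$ and numbers $c_j$ such that
\begin{equation}\label{proj}
u=G*\Big(g(u)+\sum_{j\in\Z}c_jZ(\cdot-x_j)\Big)
\end{equation}
and the following statements hold.
\begin{enumerate}
\item[i)] $u=\sum_j(Q^{a_j}+\phi_j)(\cdot-x_j)$, with $\sup_j(\|\phi_j\|_E+|c_j|)=o(1)$.
\item[ii)] $\|u\|_{C^{1,\beta}}\le C$, and $|u(x)|+|u'(x)|\le C\rho(x-x_j)$ for $x\in I_j$.
\item[iii)] For fixed $L$ and $a$, if $\ell^n\to\ell$ coordinatewise, then the corresponding functions converge locally uniformly. If $a$ and $\ell$ have period $N$, then $u$ has period $x_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The linear operators.} For $i=0,1$ define, on $E\times\R$,
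$$
\mathfrak{L}_i(\phi,c)=\Big(\phi-T_{g'(Q^i)}\phi-c\,G*Z,\ \int_\R Z\phi\Big).
$$
By Lemma \ref{basic} this operator is Fredholm of index zero. Suppose that $\mathfrak{L}_i(\phi,c)=0$. Integrating the first component against $g'(Q^i)(Q^i)'$ gives $c\int Z(Q^i)'=0$, so $c=0$. By non-degeneracy $\phi$ is a multiple of $(Q^i)'$, and the second component gives $\phi=0$. Thus $\mathfrak{L}_i$ is invertible.

\emph{The fixed point.} For a sequence $\phi=(\phi_j)$ in $E$, with norm $\|\phi\|=\sup_j\|\phi_j\|_E$, put
$$
v_j=Q^{a_j}+\phi_j,\qquad r_j(x)=\sum_{i\ne j}v_i(x+x_j-x_i),
$$
and let $\chi_j$ be the characteristic function of $I_j-x_j$. We solve the system
\begin{equation}\label{system}
v_j=G*\big(\chi_j\,g(v_j+r_j)+c_jZ\big),\qquad\int_\R Zv_j=0,\qquad j\in\Z .
\end{equation}
Translating and adding these equations shows that $u=\sum_jv_j(\cdot-x_j)$ satisfies \eqref{proj}. The system can be written as
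$$
(\phi_j,c_j)=\mathfrak{L}_{a_j}^{-1}\big(G*N_j(\phi),0\big),
$$
where
$$
N_j(\phi)=\chi_j\,g(Q^{a_j}+\phi_j+r_j)-g(Q^{a_j})-g'(Q^{a_j})\phi_j .
$$

Let $\|\phi\|\le\delta\le1$. By \eqref{tails}, on $I_j-x_j$ we have
$$
|v_j+r_j|\le C\rho,\qquad|\phi_j+r_j|\le\delta+CL^{-1-2s}.
$$
If $\widetilde\phi$ is another such sequence, then $|r_j-\widetilde r_j|\le CL^{-1-2s}\|\phi-\widetilde\phi\|$ there. Let $\Omega$ be a modulus of continuity of $g'$ on a bounded interval containing all these values. Recalling that $g'(0)=0$, we obtain from the mean value theorem
\begin{align*}
|N_j(0)|&\le C\epsilon_L\,\rho,\\
|N_j(\phi)-N_j(\widetilde\phi)|&\le C\big(\Omega(\delta+CL^{-1-2s})+\epsilon_L\big)\|\phi-\widetilde\phi\|\,\rho,
\end{align*}
where
$$
\epsilon_L=\sup_{|x|\le L}\frac{\Omega(C\rho(x))\,L^{-1-2s}}{\rho(x)}+\sup_{|x|\ge L/10}\Omega(C\rho(x)).
$$
Considering separately $|x|\le\sqrt L$ and $|x|>\sqrt L$, we see that $\epsilon_L\to0$. Hence, for a fixed small $\delta$ and all large $L$, we have a contraction of the closed ball $\|\phi\|\le\delta$. Its unique fixed point satisfies $\|\phi\|+\sup_j|c_j|\le C\epsilon_L$. This proves i).

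\emph{Proof of ii).} The bound for $u$ follows from i) and \eqref{tails}, and the $C^{1,\beta}$ bound from (R). In particular $|g'(u)|\le\frac12$ outside the intervals $[x_j-R,x_j+R]$, for some $R$ independent of $L$. Differentiating \eqref{proj} we get
$$
|u'|\le C\sum_j\rho(\cdot-x_j)+\frac12\,G*|u'|,
$$
and we apply Lemma \ref{basic} i) and \eqref{tails}.

\emph{Proof of iii).} The solutions $v_j^n$ of \eqref{system} are bounded in $E$, and they are equicontinuous because they are convolutions of $G$ with uniformly bounded functions. Every subsequence thus has a further subsequence along which each $v_j^n$ converges locally uniformly and each $c_j^n$ converges. By dominated convergence the limit solves \eqref{system} for $\ell$ and lies in the same closed ball, so it is the fixed point. The convergence of the sums follows from the bound $|v_j^n|\le C\rho$. Finally, if the data have period $N$, uniqueness gives $v_{j+N}=v_j$.
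\end{proof}

\subsection{The reduced problem}

Let $u$ be given by Proposition \ref{projected}. We define the pressure in the $k$-th gap by
$$
\Pi_k=\mathcal{H}[u](\xi_k)+\int_0^{u(\xi_k)}(t-g(t))\,dt,
$$
and we write $\gamma=2+2s$.

\begin{lemma}\label{pressure}
For $L$ large the following statements hold.
\begin{enumerate}
\item[i)] If $\Pi_k$ does not depend on $k$, then $u$ solves \eqref{Pg}.
\item[ii)] For fixed $L$ and $a$, each $\Pi_k$ is a continuous function of $\ell$ in the product topology.
\item[iii)] We have
$$
\frac{L^{\gamma}\,\Pi_k}{(1+2s)c_s}=\sum_{i\le k<j}\frac{m^{a_i}m^{a_j}}{(\ell_i+\dots+\ell_{j-1})^{\gamma}}+o(1).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Lemma \ref{hamiltonian} and \eqref{proj},
$$
\Pi_k-\Pi_{k-1}=\int_{I_k}u'\big((-\Delta)^su+u-g(u)\big)=c_k\int_\R Z(x)\,u'(x+x_k)\,dx .
$$
After an integration by parts, Proposition \ref{projected} i) shows that the last integral is $\int Z(Q^{a_k})'+o(1)\neq0$. So all the $c_k$ vanish.

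ii) This follows from Proposition \ref{projected} ii) and iii), \eqref{domination} and dominated convergence.

iii) On the interval $M=[\xi_k-\frac L{20},\xi_k+\frac L{20}]$ we have $|u|+|u'|\le CL^{-1-2s}$. Hence the second term of $\Pi_k$ is $O(L^{-2-4s})$. By \eqref{domination}, so is the contribution of $M\times M$ to $\mathcal{H}[u](\xi_k)$.

Let $B_j=[x_j-\sqrt L,x_j+\sqrt L]$, and write $u-u(\xi_k)=u_1+u_2$, where $u_1=u$ on $\bigcup_jB_j$ and $u_1=0$ elsewhere. For large $L$ the function $u_1$ vanishes on $M$. By Proposition \ref{projected} and \eqref{tails},
$$
\int_{I_j}u_1=m^{a_j}+o(1),\qquad\int_{I_j}|u_1|\le C,\qquad\int_{I_j}|u_2|=o(1).
$$
If $y\in I_i$ and $z\in I_j$, with $i\le k<j$, and $(y,z)\notin M\times M$, then $z-y\ge L(j-i)/20$. Moreover,
$$
\sum_{i\le k<j}(j-i)^{-\gamma}=\sum_{d\ge1}d^{1-\gamma}<\infty .
$$
Therefore, outside $M\times M$, the terms of $\mathcal{H}[u](\xi_k)$ that contain a factor $u_2$ add up to $o(1)L^{-\gamma}$. In the remaining term we have $y\in B_i$ and $z\in B_j$, so that $z-y=(x_j-x_i)(1+o(1))$. This gives the formula.
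\end{proof}

\subsection{Proof of Theorem \ref{gluing}}

Fix $a\in\Sigma$. We normalize the masses and the pressures by
$$
\widehat m_j=\frac{m^{a_j}}{m^0},\qquad P_k=\frac{L^\gamma\,\Pi_k}{(1+2s)c_s(m^0)^2},
$$
and we look for $\ell$ such that $P_k=p_*:=\sum_{d\ge1}d^{1-\gamma}$ for all $k$.

\emph{Step 1. The unknowns.} In case a) we call every index principal. In case b) the principal indices are those with $a_j=0$. We enumerate them increasingly as $j(n)$, $n\in\Z$, and denote by $\mathcal{N}$ the set of $n$ such that $j(n+1)=j(n)+2$. This set is empty in case a). Observe that $|\widehat m_j-1|\le\eta$ for principal indices and $0<|\widehat m_j|\le\eta$ for the others.

For $0<\delta\le\frac15$ we consider the set
$$
\mathcal{C}=[-\delta,\delta]^{\Z}\times[\tfrac14,\tfrac34]^{\mathcal{N}},
$$
which is convex and compact in the product topology. To $(\tau,\sigma)\in\mathcal{C}$ we associate $\ell\in[\frac15,2]^{\Z}$ by
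$$
\begin{cases}
\ell_{j(n)}=1+\tau_n&\mbox{if }n\notin\mathcal{N},\\
\ell_{j(n)}=\sigma_n(1+\tau_n),\quad\ell_{j(n)+1}=(1-\sigma_n)(1+\tau_n)&\mbox{if }n\in\mathcal{N}.
\end{cases}
$$
In the next two steps the constants in $O(\cdot)$ depend only on $s$.

\emph{Step 2. The principal gaps.} We apply Lemma \ref{pressure} iii) with $k=j(n)$. The pairs that contain a non-principal index contribute $O(\eta)$. A principal pair $(j(n'),j(n'+d))$ contributes
\begin{multline*}
(1+O(\eta))\,(d+\tau_{n'}+\dots+\tau_{n'+d-1})^{-\gamma}\\
=d^{-\gamma}-\gamma d^{-\gamma-1}(\tau_{n'}+\dots+\tau_{n'+d-1})+O(\delta^2+\eta)\,d^{-\gamma}.
\end{multline*}
For each $d$ there are $d$ such pairs with $n'\le n<n'+d$, and $\tau_l$ appears in $(d-|n-l|)_+$ of them. Consequently,
\begin{equation}\label{principal}
P_{j(n)}=p_*-(\omega*\tau)_n+O(\delta^2+\eta)+o(1),\qquad\omega_l=\gamma\sum_{d\ge1}\frac{(d-|l|)_+}{d^{\gamma+1}} .
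\end{equation}
The sequence $\omega$ is summable, since $\sum_l\omega_l=\gamma p_*$. Its Fourier series is
$$
\sum_{l\in\Z}\omega_le^{il\theta}=\gamma\sum_{d\ge1}d^{-\gamma-1}\big|1+e^{i\theta}+\dots+e^{i(d-1)\theta}\big|^2\ge\gamma .
$$
By Wiener's lemma, $\omega$ has a summable convolution inverse $\widetilde\omega$, which depends only on $s$.

\emph{Step 3. The small bumps.} For $n\in\mathcal{N}$ and $k=j(n)+1$, set $F_n=(P_k-P_{k-1})/\widehat m_k$. Here $\widehat m_k=m^1/m^0$ is a fixed nonzero number. By Lemma \ref{pressure} iii),
\begin{align*}
F_n&=\sum_{j>k}\frac{\widehat m_j}{(\ell_k+\dots+\ell_{j-1})^\gamma}-\sum_{i<k}\frac{\widehat m_i}{(\ell_i+\dots+\ell_{k-1})^\gamma}+o(1)\\
&=\Phi(\sigma_n)+O(\delta+\eta)+o(1),
\end{align*}
where
$$
\Phi(\sigma)=\sum_{d\ge0}\big[(d+1-\sigma)^{-\gamma}-(d+\sigma)^{-\gamma}\big].
$$
Notice that $\Phi(\frac34)=-\Phi(\frac14)\ge4^\gamma-(\frac43)^\gamma>1$.

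\emph{Step 4. Conclusion.} Define a map $(\tau,\sigma)\mapsto(\tau^*,\sigma^*)$ on $\mathcal{C}$ by
$$
\tau^*=\tau+\widetilde\omega*\big(P_{j(\cdot)}-p_*\big),\qquad\sigma_n^*=\mbox{the point of }[\tfrac14,\tfrac34]\mbox{ nearest to }\sigma_n-F_n .
$$
By \eqref{principal}, $|\tau_n^*|\le C(s)(\delta^2+\eta)+o(1)$. We choose first $\delta$ and then $\eta$ small, both depending only on $s$, and finally $L$ large, independently of $a$. In this way we obtain $|\tau_n^*|\le\delta$, together with $F_n>0$ when $\sigma_n=\frac34$ and $F_n<0$ when $\sigma_n=\frac14$.

The map sends $\mathcal{C}$ into itself. It is continuous in the product topology, because each $P_k$ is continuous, the $P_k$ are uniformly bounded, and $\widetilde\omega$ is summable. By the Schauder-Tychonoff theorem it has a fixed point. There $P_{j(n)}=p_*$ for all $n$. The signs of $F_n$ exclude $\sigma_n\in\{\frac14,\frac34\}$, so $F_n=0$ for all $n\in\mathcal{N}$. Thus $P_k=p_*$ for every $k$, and $u$ solves \eqref{Pg} by Lemma \ref{pressure} i). The estimate \eqref{close} follows from Proposition \ref{projected} i).

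If $a$ has period $N$, then $j(n+n_0)=j(n)+N$ for some $n_0$. By Proposition \ref{projected} iii), the map preserves the closed convex subset of $n_0$-periodic elements of $\mathcal{C}$. A fixed point in this subset gives a periodic solution.\quad$\square$

\subsection{Proof of Theorems \ref{main} and \ref{explicit}}

Let $\eta=\eta(s)$ be given by Theorem \ref{gluing}. For Theorem \ref{main} we take $g$, $Q^0$ and $Q^1$ from Theorem \ref{two} and put $f(u)=-u+g(u)$. We are then in case a). Since $g\ge0$, every nontrivial bounded solution $u=G*g(u)$ is positive.

For Theorem \ref{explicit} we take $g(u)=u_+^p-\Lambda u_-^p$. Frank and Lenzmann \cite{FL} proved that, for the stated range of $p$, the equation $(-\Delta)^sQ+Q=Q^p$ has a positive, even and decreasing solution $Q\in H^s(\R)$, and that the kernel of $(-\Delta)^s+1-pQ^{p-1}$ in $L^2(\R)$ is spanned by $Q'$. By \eqref{halfline} and Lemma \ref{basic}, $Q$ is a non-degenerate ground state in our sense. The functions
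$$
Q^0=Q,\qquad Q^1=-\Lambda^{-\frac1{p-1}}Q
$$
solve \eqref{Pg} and have the same linearized operator. If $\Lambda\ge\eta^{1-p}$ we are in case b). For small $\varepsilon$, the solution $u_a$ changes sign whenever $a$ contains a one.

In both situations the numbers $h_i=|Q^i(0)|$ are different. We check that $u_a$ determines $a$. Let $h=\min\{h_0,h_1\}$ and $\varepsilon<\frac18\min\{h,|h_0-h_1|\}$, and choose $R$ such that $|Q^i(x)|\le h/4$ for $|x|\ge R$. Take $L>20R$ so large that, by \eqref{close} and \eqref{tails},
$$
|u_a-Q^{a_j}(\cdot-x_j)|\le2\varepsilon\quad\mbox{on }I_j .
$$
The set $\{|u_a|>h/2\}$ contains every $x_j$ and is contained in $\bigcup_j[x_j-R,x_j+R]$. Two of its points lie in the same interval if and only if their distance is at most $2R$. Hence it splits into bounded clusters, one for each $j$, in a way that depends only on the function $u_a$. The supremum of $|u_a|$ on the $j$-th cluster is within $2\varepsilon$ of $h_{a_j}$, so it determines $a_j$.

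It follows that, if $u_{a'}(x)=u_a(\pm x+b)$, then $a'_j=a_{\pm j+n}$ for some $n\in\Z$, with the same choice of sign. If $a'=a$, the sign is $+$ and $b\neq0$, then $n\neq0$, because the clusters are bounded. So a period or an axis of symmetry of $u_a$ produces one of $a$. Moreover $|u_a(x_j)|\ge3h/4$ and $|u_a(\xi_j)|\le h/2$, so $u_a$ has no limit at either end.

Consider the sequences with $a_j=0$ for $j<0$, $a_0=1$, infinitely many ones and no two consecutive ones. There is a continuum of them. None is periodic or symmetric, and no two are related by a shift or a reflection. This proves i).

For ii), let $a$ be the periodic repetition of the word $101001000$. The distances between consecutive ones are $2,3,4,2,3,4,\dots$, and a reflection reverses this cyclic order. Therefore $u_a$ is periodic and has no axis of symmetry.\quad$\square$

\end{document}
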